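\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\supp}{supp}

\title{A short proof of the freedom theorems for products of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section*{Introduction}
\noindent By the Freiheitssatz of Magnus \cite{Mg}, one cyclically reduced relator in $x_1,\ldots,x_n$ that involves $x_n$ implies no nontrivial relation among $x_1,\ldots,x_{n-1}$. Relative versions are due to Romanovskii \cite{R72} for solvable and nilpotent varieties, to Yabanzhi \cite{Ya} for $\mathfrak N_c\mathfrak A$, and to Kolmakov \cite{Ko} for polynilpotent varieties. Krasnikov generalized Kolmakov's theorem in \cite{K21} and carried it over to free products in \cite{K22}.

Throughout, $F=A_1*\cdots*A_n$ with all $A_i\ne1$, and $N\neq1$ is a normal subgroup of $F$ meeting every $A_i$ trivially. Writing $\gamma_l$ for the terms of the lower central series, we fix a series
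\begin{equation}\label{series}
N=N_{11}>\ldots>N_{1,m_1+1}=N_{21}>\ldots>N_{s,m_s+1},\qquad N_{kl}=\gamma_lN_{k1}.
\end{equation}
An \emph{elementary} endomorphism of $F$ kills some of the factors and is the identity on the others. We give a new proof of the following theorem.

\begin{theorem}[\cite{K22}]\label{one}
Assume that $n>2$, that $N$ is invariant under elementary endomorphisms, and that $F/N$ is orderable. Put $H=A_1*\cdots*A_{n-1}$, and let $R$ be the normal closure in $F$ of an element $r\in N_{1t}\setminus N_{1,t+1}$, $t\le m_1$.

If $r$ is not conjugate modulo $N_{1,t+1}$ to an element of $H$, then $H\cap RN_{kl}=H\cap N_{kl}$ for all terms of \eqref{series}. Otherwise this equality fails for $N_{1,t+1}$ and for every later term.
\end{theorem}

\noindent For $n$ generators and $m<n$ relators, Romanovskii \cite{R77} showed that some $n-m$ of the generators are a basis of a free subgroup. He also proved versions for solvable groups \cite{R77}, pro-$p$-groups \cite{R86} and products of groups \cite{R99}; for later proofs and extensions see \cite{RW,Wi}. The second theorem that we reprove is the version for the series \eqref{series}.

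\begin{theorem}[\cite{K22}]\label{many}
Assume that $F/N$ is right-orderable and solvable, and let $R$ be the normal closure in $F$ of $r_1,\ldots,r_m\in N$, $m<n$. For some $J\subseteq\{1,\ldots,n\}$ with $|J|\ge n-m$, the subgroup $H=\langle A_i : i\in J\rangle$ satisfies $H\cap RN_{kl}=H\cap N_{kl}$ for all terms of \eqref{series}.
\end{theorem}

\noindent In \cite{K22} this theorem also assumes invariance of $N$ under elementary endomorphisms. Our proof does not need that, and it allows ``amenable'' in place of ``solvable''.

From \cite{K21,K22} we keep the general plan: Fox derivatives are computed over a tower of torsion-free quotients and measured by powers of an augmentation ideal, and $J$ is the complement of a set of pivot columns. The simplification comes from working with leading forms in the associated graded algebra over $\Q$. One short induction (Theorem~\ref{crit}) then replaces the three separate inductions of \cite{K22}. An identity for Lie elements (Lemma~\ref{lie}) replaces the Mal'cev bases and their weight functions, and a maximality argument (Lemma~\ref{pivot}) replaces elimination over Ore domains. We need no Schreier transversals or Nielsen transformations, nor the description of elements with vanishing derivatives in \cite[Theorem~3]{K22}.

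Apart from elementary facts, we quote only Magnus's theorem on the lower central series of a free group and the F{\o}lner property of solvable groups. The other known ingredients are credited where they occur and are proved in full.

\section{Fox derivatives and their leading forms}
\noindent In this section $F/N$ is right-orderable, $R$ is the normal closure of $r_1,\ldots,r_m\in N$, the set $J\subseteq\{1,\ldots,n\}$ is nonempty, and $H=\langle A_i:i\in J\rangle$. Modules are right modules, tensor products are over $\Q$, $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$ for group elements.

For a group $P$, let $\Delta(P)$ be the kernel of the augmentation $\varepsilon\colon\Q P\to\Q$, and put
\[
U_j(P)=\Delta(P)^j/\Delta(P)^{j+1},\qquad U(P)=\bigoplus_{j\ge0}U_j(P),\qquad V(P)=U_1(P)=P^{\rm ab}\otimes\Q .
\]
Magnus's theorem \cite[Chapter~5]{MKS} says that for a free group $K$ the algebra $U(K)$ is the tensor algebra on $V(K)$, and that $x\in\gamma_jK$ if and only if $x-1\in\Delta(K)^j$. Group commutators correspond to Lie brackets, so for such $x$ the class of $x-1$ in $V(K)^{\otimes j}$ is a Lie element.

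Part (a) of the first lemma is a consequence of Quillen's theorem \cite{Qu}, and part (b) is due to Jennings and Hartley \cite{Je,Ha}. We give the coproduct arguments; compare \cite{MM,Pa}.

\begin{lemma}\label{domain}
Let $P$ be a group and $\Delta=\Delta(P)$.

{\rm(a)} $U(P)$ has no zero divisors.

{\rm(b)} If $P\cap(1+\Delta^c)=1$ for some $c$, then $\bigcap_j\Delta^j=0$.
\end{lemma}
\begin{proof}
The algebra homomorphism $\delta\colon\Q P\to\Q P\otimes\Q P$ with $\delta x=x\otimes x$ for $x\in P$ sends $x-1$ to $(x-1)\otimes1+1\otimes(x-1)+(x-1)\otimes(x-1)$. Hence
\begin{equation}\label{coprod}
\delta(\Delta^j)\subseteq\sum_{a+b=j}\Delta^a\otimes\Delta^b .
\end{equation}

(a) By \eqref{coprod}, $\delta$ induces a coproduct on $U=U(P)$. We have $\delta y=y\otimes1+1\otimes y$ for $y\in V(P)$, and so for all $y$ in the Lie algebra $L\subseteq U$ generated by $V(P)$. Order a basis of $L$. The monomials $y_1\cdots y_p$ in this basis with $y_1\le\ldots\le y_p$ span $U$, and modulo shorter monomials they multiply commutatively. They are also linearly independent. Indeed, the iterated coproduct $U\to U^{\otimes p}$, followed by deletion of the constant term in each factor, kills monomials of length less than $p$ and sends those of length $p$ to the independent tensors $\sum_{\sigma\in S_p}y_{\sigma(1)}\otimes\cdots\otimes y_{\sigma(p)}$. So the graded ring of the length filtration is a polynomial ring, and $U$ is a domain.

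(b) Consider the functions $P\to\Q$ whose linear extensions vanish on some power of $\Delta$. They include the constants, form an algebra under pointwise multiplication by \eqref{coprod}, and separate points by hypothesis. So, given $0\ne u\in\Q P$, one of them equals $1$ at one point of the support of $u$ and $0$ at the others. It does not vanish on $u$.
\end{proof}

Let $e_1,\ldots,e_n$ be the standard basis of $(\Q F)^n$. The vector of Fox derivatives is the linear map $D\colon\Q F\to(\Q F)^n$ determined by
\[
D(uv)=(Du)v+\varepsilon(u)Dv,\qquad Da=e_i(a-1)\quad(a\in A_i).
\]
We also write $Du$ for its image over a quotient of $F$. If $K$ is normal in $F$, $x,y\in K$ and $f\in F$, then over $F/K$
\begin{equation}\label{fox}
D(xy)=Dx+Dy,\qquad D(x^f)=(Dx)f .
\end{equation}
The next lemma is the usual topological form of the Magnus--Shmel'kin embedding; see \cite{R99b} for the embedding itself.

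\begin{lemma}\label{graph}
Let $K\le N$ be normal in $F$, and let $\bar H$ be the image of $H$ in $G=F/K$. Then $K$ is free, $D$ embeds $V(K)$ and $V(H\cap K)$ in $(\Q G)^n$, and
\[
V(H\cap K)=V(K)\cap\bigoplus_{i\in J}e_i\Q\bar H .
\]
\end{lemma}
\begin{proof}
Take as vertices the elements $f\in F$ and the cosets $A_if$, and join $A_if$ to $f$ by an edge $e_if$. By the normal form theorem this graph $T$ is a tree. The $1$-chain of the path from $1$ to $f$ obeys the rules defining $D$, so it is $Df$. As $K$ acts freely on $T$, it is the fundamental group of the graph $X=T/K$. Thus $K$ is free, and $D$ identifies $V(K)$ with the space of cycles in the space $(\Q G)^n$ of rational $1$-chains of $X$. The same construction for $H$ and $H\cap K$ gives the subgraph $Y\subseteq X$ with edges $e_ig$, $i\in J$, $g\in\bar H$. The cycles of $Y$ are the cycles of $X$ supported on $Y$.
\end{proof}

Define normal subgroups of $F$ by $K_1=N$ and
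\[
K_{k+1}=\{x\in K_k:\ x-1\in\Delta(K_k)^{m_k+1}+\Delta(R)\Q K_k\}\qquad(1\le k\le s).
\]
Then $R\gamma_{m_k+1}K_k\le K_{k+1}$, so $RN_{k1}\le K_k$. Put $G_k=F/K_k$ and $P_k=K_k/K_{k+1}$. The kernel of $\Q K_k\to\Q P_k$ is generated by $K_{k+1}-1$. Hence for $j\le m_k+1$
\begin{equation}\label{pre}
\text{the preimage of }\Delta(P_k)^j\text{ in }\Q K_k\text{ is }\Delta(K_k)^j+\Delta(R)\Q K_k .
\end{equation}
In particular, the normal series $P_k\cap(1+\Delta(P_k)^j)$ reaches $1$ at $j=m_k+1$, so Lemma~\ref{domain}(b) applies to $P_k$. The factors of this series are torsion-free abelian, since $x\mapsto x-1$ embeds them in the spaces $U_j(P_k)$. Right-orderability is preserved by extensions, so every $G_k$ is right-orderable.

Let $H_k$ be the image of $H$ in $G_k$, and put
\[
C_k=(\Q G_k)^n,\qquad M_k=\sum_{i=1}^m(Dr_i)\Q G_k\subseteq C_k,\qquad E_k=\bigoplus_{i\in J}e_i\Q H_k\subseteq C_k .
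\]
By Lemma~\ref{graph}, $V_k=V(K_k)$ and $W_k=V(H\cap K_k)$ are subspaces of $C_k$, and $W_k=V_k\cap E_k$. Let $\varphi_k\colon U(K_k)\to U(P_k)$ be the natural map.

Filter $\Q G_{k+1}$ by the powers of $\mathfrak p_k=\ker(\Q G_{k+1}\to\Q G_k)$. If $\tilde g$ denotes a lift of $g\in G_k$, then $\mathfrak p_k^j=\bigoplus_g\tilde g\Delta(P_k)^j$. So these powers intersect in $0$, and the graded ring is the skew group ring
\[
\Lambda_k=\bigoplus_{g\in G_k}gU(P_k)=\Q G_k\otimes U(P_k),\qquad (gu)(g'u')=gg'\,u^{g'}u' .
\]
For $a=\sum gu_g\in\Lambda_k$ put $\supp a=\{g:u_g\ne0\}$.

\begin{lemma}\label{ends}
Let $a,b\in\Lambda_k$ be nonzero. In any right order on $G_k$, the greatest and the least element of $\supp a\cdot\supp b$ belong to $\supp ab$. In particular, $\Lambda_k$ is a domain.
\end{lemma}
\begin{proof}
If $gg'$ is the greatest element, with $g\in\supp a$ and $g'\in\supp b$, then $g=\max\supp a$. So this factorization is unique, and the coefficient of $gg'$ in $ab$ is nonzero by Lemma~\ref{domain}(a). The same applies to the least element.
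\end{proof}

For a nonzero $w$ in $\Q G_{k+1}$ or in $C_{k+1}$, let $\deg w$ be the largest $j$ such that all coordinates of $w$ lie in $\mathfrak p_k^j$. The \emph{leading form} $w^*$ is the class of $w$ in that degree. It lies in $\Lambda_k$ or in $\Lambda_k^n=C_k\otimes U(P_k)$, respectively. We shall use three rules.
\begin{itemize}
\item[(L1)] $(w\lambda)^*=w^*\lambda^*$ for $0\ne\lambda\in\Q G_{k+1}$.
\item[(L2)] If $w\in C_{k+1}$ has nonzero image in $C_k$, then this image is $w^*$.
\item[(L3)] Let $u\in\Delta(K_k)^j$, $j\ge1$, have class $\xi\in V_k\otimes V_k^{\otimes(j-1)}$. If the element $(1\otimes\varphi_k)\xi$ of $V_k\otimes U_{j-1}(P_k)$ is nonzero, then it is the leading form of $Du\in C_{k+1}$.
\end{itemize}
The first holds because $\Lambda_k$ is a domain, and the second is the case of degree $0$. For the third, write $u$ as a sum of products $(x-1)u'$ with $x\in K_k$, $u'\in\Delta(K_k)^{j-1}$, and use
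\begin{equation}\label{strip}
D((x-1)u')=(Dx)u' .
\end{equation}

Call the level $k$ \emph{good} if no nonzero element of $M_{k+1}$ has its leading form in $E_k\otimes U(P_k)$. Both main theorems follow from the next criterion, which is in the spirit of the injectivity theorems of Stallings \cite{St} and Cochran--Harvey \cite{CH}.

\begin{theorem}\label{crit}
If the levels $1,\ldots,s$ are good, then $H\cap RN_{kl}=H\cap N_{kl}$ for all terms of \eqref{series}.
\end{theorem}
\begin{proof}
Fix $k$ and put $B=H\cap K_k$. We show by induction on $j\le m_k$ that $\varphi_k$ is injective on $U_j(B)=W_k^{\otimes j}$. This is clear for $j=0$. Let $j\ge1$, and suppose that $u\in\Delta(B)^j$ has class $\xi\ne0$ with $\varphi_k\xi=0$. By induction $(1\otimes\varphi_k)\xi\ne0$. So by (L3) the vector $Du\in C_{k+1}$ has degree $j-1$, and
\[
(Du)^*\in W_k\otimes U(P_k)\subseteq E_k\otimes U(P_k).
\]
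On the other hand, \eqref{pre} gives $u=u_1+u_2$ with $u_1\in\Delta(R)\Q K_k$ and $u_2\in\Delta(K_k)^{j+1}$. By \eqref{fox} and \eqref{strip}, $Du_1\in M_{k+1}$ and the coordinates of $Du_2$ lie in $\mathfrak p_k^j$. Thus $(Du)^*=(Du_1)^*$, which is impossible at a good level.

Now let $h\in B$ and $l\le m_k+1$, and suppose that $h-1$ maps into $\Delta(P_k)^l$. The injectivity just proved gives $h-1\in\Delta(B)^l$, that is, $h\in\gamma_lB$. Therefore
\[
H\cap K_{k+1}\le\gamma_{m_k+1}(H\cap K_k),\qquad H\cap R\gamma_lK_k\le\gamma_l(H\cap K_k).
\]
The first inclusion yields $H\cap K_k\le N_{k1}$ by induction on $k$. Since $N_{kl}\le\gamma_lK_k$, the second then yields $H\cap RN_{kl}\le N_{kl}$.
\end{proof}

\section{The freedom theorem for products with one relator}
\noindent We adopt the hypotheses of Theorem~\ref{one}, so $m=1$ and $J=\{1,\ldots,n-1\}$. Let $\pi\colon F\to H$ be the elementary endomorphism that kills $A_n$. The following variant of \cite[Lemma~2]{K22} rests on the relative convexity of $H_1$; for this notion see \cite{ADS}.

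\begin{lemma}\label{convex}
If $a,b\in\Lambda_1$ and $\supp ab\subseteq H_1$, then $\supp a\cdot\supp b\subseteq H_1$.
\end{lemma}
\begin{proof}
Since $\pi(N)\le N$, the map $\pi$ induces a retraction $G_1\to H_1$. Let $Z$ be its kernel, and fix a two-sided order on $G_1$. Each element of $G_1$ is uniquely $hz$ with $h\in H_1$, $z\in Z$. Compare these products first by $z$ and then by $h$. The formula $hz\cdot h'z'=hh'\cdot z^{h'}z'$ shows that this is a right order, and $H_1=\{z=1\}$ is convex in it. For nonzero $a,b$, Lemma~\ref{ends} puts both extreme elements of $\supp a\cdot\supp b$ in $H_1$. Hence the whole set lies in $H_1$.
\end{proof}

\noindent The proof of the next lemma is the Dynkin--Specht--Wever argument \cite[Chapter~V, \S4]{Ja}, applied to a partial degree.

\begin{lemma}\label{lie}
Let $W\subseteq V$ be vector spaces over $\Q$. A Lie element $\rho\in V^{\otimes t}$ that lies in $W\otimes V^{\otimes(t-1)}$ lies in $W^{\otimes t}$.
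\end{lemma}
\begin{proof}
Extend a basis of $W$ to a basis of $V$. Let $\partial$ be the derivation of the tensor algebra that multiplies each word by the number of its letters outside $W$. Define a linear map on tensors of positive degree by
\[
\theta(v_1v_2\cdots v_j)=[\ldots[[\partial v_1,v_2],v_3],\ldots,v_j].
\]
By the Jacobi identity, $\theta(ab)=[\theta a,b]$ whenever $b$ is a Lie element. So for Lie elements $a,b$ we have $\theta[a,b]=[\theta a,b]+[a,\theta b]$. As $\theta=\partial$ on $V$, it follows that $\theta=\partial$ on all Lie elements. But $\theta$ kills $W\otimes V^{\otimes(t-1)}$. Hence $\partial\rho=0$, which means that $\rho\in W^{\otimes t}$.
\end{proof}

\noindent The first proposition is needed only for the words ``and for every later term'' in Theorem~\ref{one}.

\begin{proposition}\label{fail}
If $H\cap RN_{kl}\ne H\cap N_{kl}$ and $l\le m_k$, then $H\cap RN_{k,l+1}\ne H\cap N_{k,l+1}$.
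\end{proposition}
\begin{proof}
Let $h\in(H\cap RN_{kl})\setminus N_{kl}$ and $K=N_{k1}$. For $b\in H\cap K$ we have $[b,h]\in H\cap RN_{k,l+1}$, so it suffices to find such a $b$ with $[b,h]\notin\gamma_{l+1}K$.

If $b\in K$ has nonzero class in $V(K)$ and $f\in F\setminus K$, then $b$ and $b^f$ are linearly independent in $V(K)$. Indeed, $F/K$ is torsion-free, so the nonzero vectors $Db$ and $(Db)f$ over $F/K$ have different supports. The same holds with $N$ in place of $K$. Since $1\ne h\in H\cap N$, we may take $b$ in a basis of $H\cap N$ and $1\ne f\in A_1$, and conclude that the free group $H\cap N$ is nonabelian. As $N/K$ is solvable, $H\cap K$ is nonabelian too. Choose two elements $b,b'$ of a basis of $H\cap K$. Their classes $v,v'\in V(K)$ are independent by Lemma~\ref{graph}.

If $h\notin K$, then $[b,h]=b^{-1}b^h\notin\gamma_2K$. Otherwise $h\in\gamma_jK\setminus\gamma_{j+1}K$ for some $j<l$. The class $\eta\ne0$ of $h-1$ in $V(K)^{\otimes j}$ cannot commute with both $v$ and $v'$, because $v\eta=\eta v$ forces $\eta\in v\otimes V(K)^{\otimes(j-1)}$. So $[b,h]$ or $[b',h]$ lies outside $\gamma_{j+2}K\ge\gamma_{l+1}K$.
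\end{proof}

Let $\rho\ne0$ be the class of $r-1$ in $V_1^{\otimes t}$. Since $\Delta(R)\subseteq\Delta(N)^t$, formula \eqref{pre} shows that $\varphi_1$ identifies $V_1^{\otimes(t-1)}$ with $U_{t-1}(P_1)$. So by (L3)
\begin{equation}\label{rho}
Dr\ne0\text{ in }C_2,\text{ and its leading form is }\rho .
\end{equation}

\begin{proposition}\label{up}
If $2\le k\le s$ and the level $k-1$ is good, then the level $k$ is good.
\end{proposition}
\begin{proof}
By \eqref{rho}, $Dr\ne0$ in $C_k$. Let $w=(Dr)\lambda$ be a nonzero element of $M_{k+1}$, and write $\lambda^*=\sum_j\lambda_j\otimes u_j$ with $\lambda_j\in\Q G_k$ and linearly independent $u_j\in U(P_k)$. By (L1) and (L2),
\[
w^*=\sum_j(Dr)\lambda_j\otimes u_j .
\]
If $w^*\in E_k\otimes U(P_k)$, then some $(Dr)\lambda_j$ is a nonzero element of $M_k\cap E_k$. Since $H_k$ maps into $H_{k-1}$, the leading form of this element lies in $E_{k-1}\otimes U(P_{k-1})$, contrary to the hypothesis.
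\end{proof}

\begin{proposition}\label{first}
If $r$ is not conjugate modulo $N_{1,t+1}$ to an element of $H$, then the level $1$ is good.
\end{proposition}
\begin{proof}
Suppose it is not good. By \eqref{rho} and (L1), $\rho b\in E_1\otimes U(P_1)$ for some nonzero $b\in\Lambda_1$, where $\rho$ is regarded as a vector in $\Lambda_1^n$. Choose $g=fN\in\supp b$. The last coordinate of $\rho$ is zero, as $\Lambda_1$ is a domain. Lemma~\ref{convex}, applied to the other coordinates, gives $\rho g\in E_1\otimes U(P_1)$. Now $\rho g$ is the leading form of $(Dr)f=D(r^f)$. Replacing $r$ by $r^f$, which does not change $R$, we may therefore assume that $\rho\in E_1\otimes U(P_1)$. Then
\[
\rho\in(V_1\cap E_1)\otimes V_1^{\otimes(t-1)}=W_1\otimes V_1^{\otimes(t-1)},
\]
and $\rho\in W_1^{\otimes t}$ by Lemma~\ref{lie}. The endomorphism of $U(N)$ induced by $\pi$ fixes $W_1$ pointwise, so it fixes $\rho$. Thus $r-\pi(r)\in\Delta(N)^{t+1}$, and $r$ is congruent modulo $N_{1,t+1}$ to $\pi(r)\in H$, a contradiction.
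\end{proof}

\noindent Propositions \ref{up} and \ref{first} together with Theorem~\ref{crit} give the first assertion of Theorem~\ref{one}. If $r$ is conjugate modulo $N_{1,t+1}$ to $h\in H$, then $h\in(H\cap RN_{1,t+1})\setminus N_{1,t+1}$, and Proposition~\ref{fail} gives the second assertion.\qed

\section{The freedom theorem for products with finitely many relators}
\noindent Let $\Lambda$ be a ring and $I\subseteq\{1,\ldots,n\}$. Call a family $(w_i)_{i\in I}$ in $\Lambda^n$ \emph{regular} if its projection to the coordinates in $I$ is linearly independent over $\Lambda$. The empty family is regular. Note that $G_k$, $M_k$ and $\Lambda_k$ were defined without reference to $J$.

\begin{lemma}\label{pivot}
Suppose that $k\le s$ and $M_k$ contains a regular family indexed by $I$. Then $M_{k+1}$ contains a regular family indexed by a set $I'\supseteq I$ such that, for every nonzero $w\in M_{k+1}$, the form $w^*$ has a nonzero coordinate in $I'$.
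\end{lemma}
\begin{proof}
The given family remains regular over $\Lambda_k=\Q G_k\otimes U(P_k)$, as one sees by expanding coefficients in a basis of $U(P_k)$. By (L2), its members are the leading forms of their lifts to $M_{k+1}$. So we may choose a maximal set $I'\supseteq I$ for which there are nonzero $w_i\in M_{k+1}$, $i\in I'$, with $(w_i^*)_{i\in I'}$ regular over $\Lambda_k$.

Suppose that $0\ne w\in M_{k+1}$ and $w^*$ vanishes on $I'$. Choose an index $j$ at which $w^*$ is nonzero, and put $w_j=w$. If $\sum_{i\in I'}w_i^*a_i+w^*a$ vanishes on $I'\cup\{j\}$, then the coordinates in $I'$ show that all $a_i=0$, and the coordinate $j$ shows that $a=0$, since $\Lambda_k$ is a domain. This contradicts the maximality of $I'$.

It remains to check that $(w_i)_{i\in I'}$ is regular. Let $\lambda_i\in\Q G_{k+1}$ be not all zero, and let $d$ be the least value of $\deg w_i+\deg\lambda_i$ for $\lambda_i\ne0$. The class of $\sum w_i\lambda_i$ in degree $d$ is the sum of the $w_i^*\lambda_i^*$ over those $i$ that attain $d$, and this sum does not vanish on $I'$.
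\end{proof}

\noindent A solvable group $G$, like every amenable group, has the F{\o}lner property \cite{Fo}: for each finite $S\subseteq G$ and each $\epsilon>0$ there is a finite nonempty $\Phi\subseteq G$ with $|S\Phi|\le(1+\epsilon)|\Phi|$. The following count goes back to Tamari \cite{Ta}.

\begin{lemma}\label{rank}
If $G$ is amenable, then a $\Q G$-module with $m$ generators contains at most $m$ linearly independent elements.
\end{lemma}
\begin{proof}
Let $z_1,\ldots,z_m$ be generators, and let $w_i=\sum_jz_ja_{ji}$, $1\le i\le p$, be independent. Let $S$ be the union of the supports of the $a_{ji}$. For finite $\Phi\subseteq G$, the elements $w_ig$, $g\in\Phi$, are independent over $\Q$ and lie in the $\Q$-span of the $z_jg$, $g\in S\Phi$. Hence $p|\Phi|\le m|S\Phi|$, and the F{\o}lner property gives $p\le m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{many}]
Start with the empty family in $M_1$ and apply Lemma~\ref{pivot} for $k=1,\ldots,s$. This gives sets $\emptyset=I_1\subseteq\ldots\subseteq I_{s+1}$, where $I_k$ indexes a regular family in $M_k$. The group $G_{s+1}$ is amenable, because $F/N$ and all $P_k$ are solvable. So $|I_{s+1}|\le m$ by Lemma~\ref{rank}.

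Put $J=\{1,\ldots,n\}\setminus I_{s+1}$, so that $|J|\ge n-m$. The leading form of a nonzero element of $M_{k+1}$ has a nonzero coordinate in $I_{k+1}$, hence outside $J$, and so it does not lie in $E_k\otimes U(P_k)$. Thus all levels are good, and Theorem~\ref{crit} applies.
\end{proof}

\end{document}
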